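\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\spec}{\mathop{\mathrm{spec}}\nolimits}

\begin{document}
\title{\bf Hearing the shape of a convex surface in homogeneous magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The effective Hamiltonian of a thin quantum layer about a closed surface in~$\R^3$ is studied as a function of a homogeneous ambient magnetic field. We prove that its spectra, for fields in any non-empty open set, determine every smooth surface of positive Gauss curvature among all closed surfaces, up to translation and point reflection. No symmetry, analyticity or genericity is assumed. Local spectral invariants cannot give this result. The proof uses a non-local one, the joint distribution of energies and magnetic moments in strong fields, together with a sign retrieval theorem for circular means. The analogous statement for convex curves in the plane is shown to be false.
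\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed surface in~$\R^3$ with unit normal~$n$, and let a charged quantum particle be confined by hard walls to the layer
\[
  \Omega_\eps:=\big\{x+t\,n(x)\ \big|\ x\in\Sigma,\ |t|<\eps\big\},
\]
placed in a homogeneous magnetic field $B\in\R^3$. Krej\v{c}i\v{r}\'ik, Raymond and Tu\v{s}ek~\cite{KRT} proved that, after subtraction of the transverse energy, the Hamiltonian converges as $\eps\to0$ to the operator
\begin{equation}\label{heff}
  h_\mathrm{eff}^\Sigma(B)
  =(-i\,\dd+\alpha_B)^*(-i\,\dd+\alpha_B)-\tfrac14(\kappa_1-\kappa_2)^2
  \qquad\text{on}\qquad L^2(\Sigma).
\end{equation}
Here $\kappa_1,\kappa_2$ are the principal curvatures and $\alpha_B$ is the pull-back of the ambient vector potential, so that the particle feels the field $n\cdot B$. The last term is the geometric potential of~\cite{JK,daC}. Among the problems that motivated~\cite{KRT} is how much of the geometry of~$\Sigma$ is encoded in the energy levels. We take it up in the following form. Do the levels, recorded while the field is varied, determine the surface? Does one need symmetry, analyticity or genericity? How strong must the field be? Is the answer the same for curves in the plane?

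We answer these questions for \emph{ovaloids}, the smooth closed surfaces of positive Gauss curvature. If $\Sigma$ is any ovaloid, $\tilde\Sigma$ is any closed surface and $\mathcal U\subset\R^3$ is any non-empty open set, then
\begin{equation}\label{main.intro}
  \spec h_\mathrm{eff}^{\Sigma}(B)=\spec h_\mathrm{eff}^{\tilde\Sigma}(B)
  \ \text{ for all } B\in\mathcal U
  \quad\Longleftrightarrow\quad
  \tilde\Sigma=\pm\Sigma+y_0
\end{equation}
for some $y_0\in\R^3$ (see Theorem~\ref{Thm.main.bis}). Spectra are always counted with multiplicities. In particular, arbitrarily weak fields suffice. Alternatively, it is enough to know the eigenvalues below~$|B|$ up to an error~$o(1)$ as $|B|\to\infty$, and the two surfaces may carry arbitrary unknown smooth potentials (Theorem~\ref{Thm.main}). The result thus covers the magnetic Laplace--Beltrami operator as well. For curves in the plane, \eqref{main.intro} fails (Proposition~\ref{Prop.plane}).

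Without a magnetic field, this is a version of Kac's problem~\cite{Kac}. Isospectral closed surfaces exist~\cite{Sunada}, and the classical positive results for surfaces concern surfaces of revolution, which are assumed to have a mirror symmetry~\cite{BH} or to be analytic and non-degenerate~\cite{Zelditch}; see the survey~\cite{DH}. Magnetic inverse spectral results mostly aim at the field or the potential on a known manifold \cite{Guillemin,ER,GW,HPUV,DF,FHS}. Closer in spirit to ours are the work of Montgomery~\cite{Montgomery} on the zero locus of a field and that of Colbois, Provenzano and Savo~\cite{CPS}, who recover the area and the conformal class of a surface from a family of magnetic ground-state energies. We also use a family of spectra rather than a single one. However, we know of no earlier result in which eigenvalues alone determine every smooth ovaloid.

The difficulty is that a homogeneous field does not mark points of space. Moreover, the density of states depends only on $|n\cdot B|$, so it mixes the two points of~$\Sigma$ with opposite normals. There are in fact different ovaloids all of whose heat invariants agree for every~$B$ (Remark~\ref{Rem.local}). A similar ambiguity is familiar in the theory of metals, where the reconstruction of a Fermi surface from de~Haas--van~Alphen periods by Lifshitz and Pogorelov~\cite{LP} assumes a centre of symmetry.

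We overcome it in two steps. In a strong field, almost all states drift along level curves of $n\cdot B$, on one side of~$\Sigma$ or the other. The derivative of an energy with respect to the field strength, which is minus the magnetic moment of the state, depends on the flux enclosed by the curve. We show that the joint distribution of energies and these derivatives is a spectral invariant. It yields the absolute values of certain integrals, over all spherical caps, of the odd part of the reciprocal Gauss curvature. We then use a wave equation to show that these absolute values determine the odd part up to a single global sign. Minkowski's uniqueness theorem completes the proof.

The plan is as follows. Section~\ref{Sec.pre} collects facts about ovaloids and circular means. In Section~\ref{Sec.Weyl} we deduce from the magnetic Weyl law that $\tilde\Sigma$ is an ovaloid too. Approximate eigenvalues are constructed in Section~\ref{Sec.compar} and used in Section~\ref{Sec.moment} to obtain the new invariant. The sign is retrieved in Section~\ref{Sec.sign}. The main theorems are in Section~\ref{Sec.main}, and Section~\ref{Sec.phys} treats thin layers and the planar counterexample.

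\section{Geometric preliminaries}\label{Sec.pre}

By a \emph{closed surface} we mean a compact connected oriented $C^\infty$ surface without boundary, immersed in~$\R^3$. Its area element is $\dd\Sigma$ and its Gauss curvature is $K=\kappa_1\kappa_2$. Points of the unit sphere~$S^2$ are denoted by $\xi$ or~$e$, and its area element by~$\dd\xi$. For a function~$f$ on~$S^2$ we write $f^\vee(\xi):=f(-\xi)$. The surface to be determined is always assumed to satisfy
\begin{equation}\label{Ass.K}
  \fbox{$K>0$ \ on \ $\Sigma$.}
\end{equation}
By Hadamard's theorem \cite[Part~II, Chap.~IV]{Hopf}, such a surface is embedded and bounds a convex body, and its outer normal $n:\Sigma\to S^2$ is a diffeomorphism. The image of~$\dd\Sigma$ under~$n$ is $\rho\,\dd\xi$, where
\[
  \rho:=\frac{1}{K\circ n^{-1}}
\]
is smooth and positive. Minkowski's theorem \cite[Thm.~8.1.1]{Schneider} says that two ovaloids with the same~$\rho$ are translates of each other. The function belonging to~$-\Sigma$ is~$\rho^\vee$.

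For a real $f\in C^\infty(S^2)$ and $(e,c)\in S^2\times(0,1)$, we introduce the (unnormalized) \emph{circular mean}
\[
  Mf(e,c):=\int_0^{2\pi}f\Big(c\,e+\sqrt{1-c^2}\,(e_1\cos\theta+e_2\sin\theta)\Big)\,\dd\theta ,
\]
where $(e_1,e_2,e)$ is any orthonormal basis. It is smooth in $(e,c)$ and tends to $2\pi f(e)$ as $c\to1$. For a spherical harmonic~$Y$ of degree~$k$, one has $MY(e,c)=2\pi P_k(c)Y(e)$ with the Legendre polynomial~$P_k$. Hence every $u=Mf$ solves the Darboux equation
\begin{equation}\label{Darboux}
  \partial_c\big((1-c^2)\,\partial_c u\big)=\Delta_e u ,
\end{equation}
where $\Delta_e$ is the Laplacian of~$S^2$. We also need the integrals over caps,
\begin{equation}\label{Phi}
  \Phi f(e,c):=\int_{\xi\cdot e>c}(\xi\cdot e)\,f(\xi)\,\dd\xi
  =\int_c^1 t\,Mf(e,t)\,\dd t .
\end{equation}

When a direction~$e$ is fixed, we abbreviate $b:=n\cdot e$ and put, for $\sigma=\pm$,
\begin{equation}\label{FT}
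  F_\sigma(c):=\Phi\rho(\sigma e,c)=\int_{\sigma b>c}|b|\,\dd\Sigma ,
  \qquad
  T_\sigma(c):=-F_\sigma'(c)=c\,M\rho(\sigma e,c).
\end{equation}
Thus $F_\sigma(c)$ is the absolute value of the flux of~$e$ through the part of~$\Sigma$ cut off by the curve $\{b=\sigma c\}$. We have
\begin{equation}\label{FT.prop}
  C^{-1}c\le T_\sigma(c)\le Cc,
  \qquad
  F_+(c)-F_-(c)=\Phi(\rho-\rho^\vee)(e,c),
  \qquad
  F_+(0)=F_-(0)>0 .
\end{equation}
The last equality holds because the total flux through~$\Sigma$ vanishes. Here and below, $C$ is a positive constant which may change from line to line. Objects attached to a second surface~$\tilde\Sigma$ carry a tilde.

\section{The density of states}\label{Sec.Weyl}

On any closed surface, let $\alpha_B$ be the pull-back of the 1-form $\frac12(B\times y)\cdot\dd y$, so that $\dd\alpha_B=(n\cdot B)\,\dd\Sigma$. Given any real $V\in C^\infty(\Sigma)$, independent of~$B$, let $h(B)$ be the self-adjoint operator associated with the form
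\[
  \int_\Sigma\big(|(-i\,\dd+\alpha_B)\psi|^2+V|\psi|^2\big)\,\dd\Sigma ,
  \qquad \psi\in H^1(\Sigma).
\]
Its eigenvalues are $\lambda_1(B)\le\lambda_2(B)\le\dots$. The choice $V=-\frac14(\kappa_1-\kappa_2)^2$ gives~\eqref{heff}.

We compare an ovaloid~$\Sigma$ carrying a potential~$V$ with a closed surface~$\tilde\Sigma$ carrying a potential~$\tilde V$. For $e\in S^2$ and large $\beta>0$, set
\[
  \omega_e(\beta):=\max\Big\{|\lambda_j(\beta e)-\tilde\lambda_j(\beta e)|\ \Big|\ j\in\N,\
  \min\{\lambda_j(\beta e),\tilde\lambda_j(\beta e)\}\le\beta\Big\}.
\]
Our spectral hypothesis is
\begin{equation}\label{Ass.iso}
  \fbox{$\displaystyle\lim_{\beta\to\infty}\omega_e(\beta)=0$ \ for every \ $e\in S^2$.}
\end{equation}
The aim of this section is to show that it forces $\tilde\Sigma$ to be an ovaloid.

\subsection{The magnetic Weyl law}

Throughout the paper, $q$ runs over the odd positive integers, which label the Landau levels. For a closed surface and a fixed~$e$, let $w$ be the image of the measure $(2\pi)^{-1}|b|\,\dd\Sigma$ under the map~$|b|$. It is a measure on $(0,1]$. The Weyl law of Demailly \cite[Thm.~0.6]{Demailly} (see also \cite{CdV} and \cite[Sec.~1.3]{Charles}), which allows the field to vanish, reads
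\begin{equation}\label{Weyl}
  \lim_{\beta\to\infty}\frac1\beta\,\#\{j\mid\lambda_j(\beta e)\le\beta E\}
  =W(E):=\sum_q w\big((0,E/q]\big)
\end{equation}
at every point $E>0$ at which $W$ is continuous. It is stated in~\cite{Demailly} for integer~$\beta$. The general case, with any bounded~$V$, follows from the minimax principle. Indeed, for $k\le\beta<k+1$, the form of $h(\beta e)$ lies between the two forms
$(1\pm k^{-1/2})\|(-i\,\dd+k\alpha_e)\psi\|^2\pm Ck^{1/2}\|\psi\|^2$.

\subsection{Separation of the Landau levels}

Since $b$ vanishes somewhere, all Landau levels contribute to~\eqref{Weyl} at every energy. They can nevertheless be disentangled. Let $S_q$ denote the dilation of~$\R^2$ by the factor~$q$. For a signed measure~$D$ on $(0,1)\times\R$, put
\[
  \|D\|:=\sup_{0<t\le1}t^{-2}\,|D|\big((0,t)\times\R\big).
\]
The image measure $(S_q)_*D$, restricted to $(0,1)\times\R$, has norm at most $q^{-2}\|D\|$. If these images sum to zero, then
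$\|D\|\le\sum_{q\ge3}q^{-2}\|D\|=(\pi^2/8-1)\|D\|$.
As $\pi^2/8<2$, this proves the following.

\begin{lemma}\label{Lem.sep}
If $\|D\|<\infty$ and $\sum_q(S_q)_*D=0$ on $(0,1)\times\R$, then $D=0$.
\end{lemma}

\noindent
The lemma applies to measures on $(0,1)$ too, by identifying this interval with $(0,1)\times\{0\}$.

\subsection{Convexity of the second surface}

By \eqref{Ass.iso} and~\eqref{Weyl}, the right-continuous non-decreasing functions $W$ and~$\tilde W$ agree on $(0,1)$. By~\eqref{FT},
\begin{equation}\label{w}
  \dd w=(2\pi)^{-1}(T_++T_-)\,\dd c .
\end{equation}
Hence \eqref{FT.prop} gives $w((0,t])\le Ct^2$, and then $\tilde w((0,t])\le\tilde W(t)=W(t)\le Ct^2$ for $t<1$. Lemma~\ref{Lem.sep} yields $w=\tilde w$ on $(0,1)$.

Neither measure has an atom at~$1$, unless $\{\tilde n=\pm e\}$ has positive area. This can happen for at most countably many~$e$. Comparing moments and using continuity in~$e$, we get
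\[
  \int_\Sigma(n\cdot e)^{2k}\,\dd\Sigma=\int_{\tilde\Sigma}(\tilde n\cdot e)^{2k}\,\dd\tilde\Sigma
  \qquad\text{for all } e\in S^2,\ k\ge1 .
\]
The functions $\xi\mapsto(\xi\cdot e)^{2k}$ span all even polynomials on~$S^2$, constants included. Therefore the images of $\dd\Sigma$ and $\dd\tilde\Sigma$ under the Gauss maps agree on centrally symmetric Borel sets.

Let $\mathcal D\subset\tilde\Sigma$ be a small closed disc. Using the symmetric set $\tilde n(\mathcal D)\cup-\tilde n(\mathcal D)$, we obtain
\[
  |\mathcal D|\le2\,\|\rho\|_\infty\,|\tilde n(\mathcal D)|
  \le2\,\|\rho\|_\infty\int_{\mathcal D}|\tilde K|\,\dd\tilde\Sigma ,
\]
where $|\cdot|$ applied to a set is its area. Shrinking the disc shows that $\tilde K$ vanishes nowhere. It is positive at a point farthest from the origin, and $\tilde\Sigma$ is connected. We have proved:

\begin{proposition}\label{Prop.convex}
Under \eqref{Ass.K} and~\eqref{Ass.iso}, $\tilde\Sigma$ is an ovaloid and $\rho+\rho^\vee=\tilde\rho+\tilde\rho^\vee$.
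\end{proposition}

\begin{remark}[On local invariants]\label{Rem.local}
The odd part of~$\rho$ cannot be found from further local invariants. Let $p_1,p_2$ be non-zero, smooth, odd, $C^2$-small functions on~$S^2$ with disjoint supports. Let $\Sigma_\pm$ be the ovaloids with support functions $1+p_1\pm p_2$. Where the normal lies outside $\supp p_2$, the two surfaces coincide. Where it lies outside $\supp p_1$, they are images of each other under $y\mapsto-y$, which preserves the metric, the form~$\alpha_B$ and the geometric potential. Hence all coefficients of the heat trace expansions agree, for every~$B$. Yet $\Sigma_-$ is not a translate of~$\pm\Sigma_+$, because neither $p_1$ nor~$p_2$ is linear.
\end{remark}

\section{Comparison eigenvalues}\label{Sec.compar}

In this section $\Sigma$ is an ovaloid and $e$ is fixed. We construct eigenvalues of $h(\beta e)$ up to an error~$o(1)$, which is smaller than their mean spacing. They obey a Bohr--Sommerfeld rule on the level curves of~$b$. Rules of this kind are known: for non-vanishing fields in the plane, they were obtained to all orders by Raymond and V\~u~Ng\d{o}c~\cite{RV}. We give a direct construction suited to our setting.

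\subsection{Quasimodes on a level curve}

Fix~$q$, and let $c$ range over a compact subinterval of $(0,1)$. All estimates below are uniform in such~$c$. Since the Gauss map is a diffeomorphism, $\gamma_c:=\{b=c\}$ is a smooth closed curve on which $\dd b\ne0$. Let $s$ be its arc length and $t$ the signed distance from it, increasing with~$b$. In a collar $|t|<t_0$, the metric is $J^2\dd s^2+\dd t^2$, and
\[
  J=1+J_1(s)\,t+\OO(t^2),\qquad b=c+b_1(s)\,t+\OO(t^2),\qquad b_1>0 .
\]
Orient $\gamma_c$ so that $\dd\Sigma=J\,\dd t\wedge\dd s$, and put $a(s,t):=\int_0^t(bJ)(s,t')\,\dd t'$. Then
\begin{equation}\label{a}
  a/J=c\,t+a_2(s)\,t^2+a_3(s)\,t^3+\OO(t^4),
  \qquad 2a_2=b_1-cJ_1 .
\end{equation}
The form $\alpha_e-a\,\dd s$ is closed in the collar, and its period is $\pm F_+(c)$ by Stokes' theorem. Suppose that
\begin{equation}\label{BS}
  \beta F_+(c)\in2\pi\N .
\end{equation}
Then a gauge transform in the collar replaces $\beta\alpha_e$ by $\beta a\,\dd s$. After multiplication of wave functions by~$J^{1/2}$, the operator $h(\beta e)$ acts in $L^2(\dd s\,\dd t)$ as
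\[
  D_t^2+\Pi^2+V_1,
  \qquad
  \Pi:=\tfrac12\{J^{-1},D_s\}+\beta a/J,
  \qquad
  V_1:=V+J^{-1/2}\partial_t^2J^{1/2}.
\]
Here $D_s:=-i\partial_s$, $D_t:=-i\partial_t$, and braces denote the anticommutator.

Put $\eta:=\beta^{-1/2}$ and $t=\eta\tau$. By~\eqref{a},
\[
  \eta\,\Pi=c\tau+\eta\,(D_s+a_2\tau^2)+\eta^2\big(a_3\tau^3-\tfrac12\tau\{J_1,D_s\}\big)+\OO(\eta^3).
\]
Consequently $\eta^2h(\beta e)=L_0+\eta L_1+\eta^2L_2+\OO(\eta^3)$, where
\begin{align*}
  L_0&:=D_\tau^2+c^2\tau^2,
  \qquad\qquad
  L_1:=2c\,(\tau D_s+a_2\tau^3),\\
  L_2&:=D_s^2+\tau^2\{a_2-cJ_1,D_s\}+(a_2^2+2ca_3)\tau^4+V_1(s,0).
\end{align*}
The remainders are differential operators in~$s$ whose coefficients are bounded in the collar by $\eta^3$ times a polynomial in~$\tau$.

Let $\varphi(\tau)$ be the real normalized Hermite function with $L_0\varphi=qc\,\varphi$. Let $R$ be the inverse of $L_0-qc$ on the orthogonal complement of~$\varphi$, and let $\langle\cdot,\cdot\rangle$ be the inner product in the variable~$\tau$. For a periodic function $f(s)$ and a number~$\mu$, we set
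\[
  \Psi_0:=f\varphi,\qquad
  \Psi_1:=-RL_1\Psi_0,\qquad
  \Psi_2:=-R\big(L_1\Psi_1+(L_2-\mu)\Psi_0\big).
\]
The function $\Psi_1$ is well defined, because $\langle\varphi,L_1\Psi_0\rangle=0$ by parity. The function $\Psi_2$ is well defined provided that
\begin{equation}\label{solv}
  \mathcal Lf:=\big\langle\varphi,(L_2-L_1RL_1)(f\varphi)\big\rangle=\mu f .
\end{equation}

To compute~$\mathcal L$, we use the virial identity $\langle\varphi,\tau^2\varphi\rangle=q/(2c)$. Differentiating the equation for~$\varphi$ gives $R(\tau\varphi)=-\varphi'/(2c^2)$. Integration by parts then gives
\[
  4c^2\langle\tau\varphi,R(\tau\varphi)\rangle=1,
  \qquad
  4c^2\langle\tau^3\varphi,R(\tau\varphi)\rangle=\frac{3q}{2c}.
\]
Up to multiplication by a real function, $L_1RL_1$ therefore contributes $D_s^2+\frac{3q}{2c}\{a_2,D_s\}$. The second derivatives cancel in~\eqref{solv}, and \eqref{a} leaves
\[
  \mathcal L=-\frac{q}{2c}\{b_1,D_s\}+v(s),
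\]
where $v$ is real and depends smoothly on the point of~$\gamma_c$ and on~$c$. Equation~\eqref{solv} is now solved by
\[
  \mu:=\frac{\oint v\,b_1^{-1}\,\dd s}{\oint b_1^{-1}\,\dd s},
  \qquad
  f(s):=b_1(s)^{-1/2}\exp\Big(\frac{ic}{q}\int_0^s\frac{v-\mu}{b_1}\,\dd s'\Big).
\]
The choice of~$\mu$ makes $f$ periodic. The number $\mu=:\mu_{+,q}(c)$ is real, smooth in~$c$ and independent of~$\beta$.

By construction, the terms of order $1$, $\eta$ and~$\eta^2$ vanish in
\[
  \big(\eta^2h(\beta e)-qc-\eta^2\mu\big)(\Psi_0+\eta\Psi_1+\eta^2\Psi_2).
\]
Each~$\Psi_k$ is a polynomial in~$\tau$ times a Gaussian, so a fixed cut-off in~$t$ produces only exponentially small errors. Undoing the transforms and normalizing, we obtain under~\eqref{BS} a smooth function~$\psi$ on~$\Sigma$, supported in the collar, with
\begin{equation}\label{quasi}
  \|\psi\|=1,\qquad
  \big\|\big(h(\beta e)-\beta qc-\mu_{+,q}(c)\big)\psi\big\|\le C\beta^{-1/2}.
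\end{equation}
The width of the collar may be any small fixed number. Complex conjugation exchanges $h(\beta e)$ and $h(-\beta e)$. Hence the same holds near $\{b=-c\}$, with a function $\mu_{-,q}$, whenever $\beta F_-(c)\in2\pi\N$.

\subsection{From quasimodes to eigenvalues}

Fix $\delta\in(0,\frac12)$ and an odd integer $Q\ge1$, on which constants may now depend. An \emph{index} is a triple $\iota=(\sigma,q,l)$ with $\sigma=\pm$, $q\le Q$ and $l\in\N$. It is \emph{admissible} at~$\beta$ if the equation
\begin{equation}\label{c.iota}
  \beta F_\sigma(c)=2\pi l
\end{equation}
has a solution $c=c_\iota(\beta)$ in $[\delta,1-\delta]$. The solution is unique, and the set of~$\beta$ at which a given index is admissible is an interval. On it we define the \emph{comparison eigenvalue}
\begin{equation}\label{Lambda}
  \Lambda_\iota(\beta):=\beta q\,c_\iota(\beta)+\mu_{\sigma,q}(c_\iota(\beta)).
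\end{equation}
We choose the corresponding quasimode~$\psi_\iota$ with support in $\{|b-\sigma c_\iota|<\delta/(2Q)\}$.

We claim that different admissible indices give different eigenvalues when $\beta$ is large. There are $Q+1$ families $(\sigma,q)$. Within one family, consecutive solutions of~\eqref{c.iota} differ by at least $2\pi/(\beta\|T_\sigma\|_\infty)$, so the numbers~$\Lambda_\iota$ are separated by a positive constant. Let $I$ be a connected component of the union of the intervals $[\Lambda_\iota-\beta^{-1/4},\Lambda_\iota+\beta^{-1/4}]$. It contains at most $Q+1$ comparison eigenvalues. Otherwise two of $Q+2$ consecutive ones would belong to the same family and be $\OO(\beta^{-1/4})$ apart. Thus $|I|\le C\beta^{-1/4}$, and the comparison eigenvalues in~$I$ belong to distinct families.

Their quasimodes have disjoint supports. This is clear if the signs~$\sigma$ differ. If the signs agree and $q\ne q'$, then $qc-q'c'=\OO(\beta^{-1})$, whence
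\[
  Q\,|c-c'|\ge|q-q'|\,c'-|qc-q'c'|\ge\delta .
\]
So these quasimodes are orthonormal. If $P_I$ is the spectral projection of $h(\beta e)$ on~$I$, then \eqref{quasi} gives $\|(1-P_I)\psi_\iota\|\le C\beta^{-1/4}$. Hence $P_I$ is injective on their span, and $I$ contains at least as many true eigenvalues as comparison eigenvalues. The components being disjoint, we conclude:

\begin{proposition}\label{Prop.inj}
For all large~$\beta$, there is an injective map $\iota\mapsto j(\iota)$, defined on the indices admissible at~$\beta$, such that
\[
  |\lambda_{j(\iota)}(\beta e)-\Lambda_\iota(\beta)|\le C\beta^{-1/4}.
\]
\end{proposition}

\section{The distribution of magnetic moments}\label{Sec.moment}

We now assume \eqref{Ass.K} and~\eqref{Ass.iso}, and keep $e$ fixed. By Proposition~\ref{Prop.convex}, the preceding section applies to both surfaces.

\subsection{Definition of the invariant}

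Differentiation of~\eqref{c.iota} gives $\dd c_\iota/\dd\beta=F_\sigma/(\beta T_\sigma)$. Put
\[
  m_\sigma(c):=c+\frac{F_\sigma(c)}{T_\sigma(c)},
  \qquad
  z_\iota(\beta):=\big(q\,c_\iota,\ q\,m_\sigma(c_\iota)\big)\in\R^2 .
\]
By~\eqref{Lambda}, uniformly over admissible indices,
\begin{equation}\label{slope}
  \Big(\frac{\Lambda_\iota}{\beta},\frac{\dd\Lambda_\iota}{\dd\beta}\Big)=z_\iota+\OO(\beta^{-1}),
  \qquad
  \frac{\dd z_\iota}{\dd\beta}=\OO(\beta^{-1}).
\end{equation}
Thus $z_\iota$ records the rescaled energy and, up to sign, the magnetic moment of the state. Define measures $\nu_1$ and~$\nu$ on the right half-plane by
\begin{equation}\label{nu}
  \int\chi\,\dd\nu_1:=\frac1{2\pi}\sum_{\sigma=\pm}\int_0^1\chi\big(c,m_\sigma(c)\big)\,T_\sigma(c)\,\dd c,
  \qquad
  \nu:=\sum_q(S_q)_*\nu_1 .
\end{equation}
Let $\nu^{\delta,Q}\le\nu$ be obtained by keeping only $c\in[\delta,1-\delta]$ and $q\le Q$. These measures increase to~$\nu$ as $\delta\to0$ and $Q\to\infty$. The solutions of~\eqref{c.iota} are equally spaced in the variable~$F_\sigma$, so convergence of Riemann sums gives
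\begin{equation}\label{Riemann}
  \lim_{\beta\to\infty}\frac1\beta\sum_{\iota\text{ admissible}}\chi(z_\iota(\beta))=\int\chi\,\dd\nu^{\delta,Q}
\end{equation}
for every continuous~$\chi$. By~\eqref{w},
\begin{equation}\label{marginal}
  \nu\big((0,E]\times\R\big)=W(E),
\end{equation}
and $W$ is continuous. In view of~\eqref{Weyl}, the comparison eigenvalues thus account for all but an arbitrarily small proportion of the spectrum below~$\beta$. In particular, we need no information about the states near the curve $\{b=0\}$.

\subsection{Spectral invariance}

We prove that $\nu=\tilde\nu$ on $(0,1)\times\R$. The reason is that two comparison eigenvalues with different slopes can be close only for a short range of~$\beta$. Averaging over a parameter to exclude accidental coincidences of eigenvalues is a device we borrow from work on scarring by Hassell~\cite{Hassell} and by Gomes and Hassell~\cite{GH}.

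Fix $0<E_0<E_1<1$ and a Lipschitz function $\chi:\R^2\to[0,1]$ with compact support in $(0,E_0)\times\R$. Given $\vartheta>0$, choose $\delta$ and~$Q$ so that both $\nu-\nu^{\delta,Q}$ and $\tilde\nu-\tilde\nu^{\delta,Q}$ have mass less than~$\vartheta$ on $(0,1)\times\R$. Let $j(\cdot)$ and $\tilde\jmath(\cdot)$ be the maps of Proposition~\ref{Prop.inj} for the two surfaces.

\smallskip\noindent
\emph{Pairing of indices.}
Apply \eqref{Weyl}, \eqref{Riemann} and~\eqref{marginal} to~$\tilde\Sigma$. For large~$\beta$, at most $2\vartheta\beta$ integers~$j$ with $\tilde\lambda_j(\beta e)\le\beta E_1$ lie outside the range of~$\tilde\jmath$. If $\chi(z_\iota)\ne0$, then $\lambda_{j(\iota)}\le\beta E_0+C$, so $\tilde\lambda_{j(\iota)}\le\beta E_1$ by~\eqref{Ass.iso}. Hence all but at most $2\vartheta\beta$ of the indices with $\chi(z_\iota)\neq0$ have a \emph{partner}~$\tilde\iota$, defined by $\tilde\jmath(\tilde\iota)=j(\iota)$. Different indices have different partners. For $\beta\ge\beta_0$, partners satisfy
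\begin{equation}\label{close}
  |\Lambda_\iota(\beta)-\tilde\Lambda_{\tilde\iota}(\beta)|\le r(\beta_0)
  :=\sup_{\beta'\ge\beta_0}\omega_e(\beta')+C\beta_0^{-1/4},
\end{equation}
and $r(\beta_0)\to0$ as $\beta_0\to\infty$.

\smallskip\noindent
\emph{Accidental coincidences.}
For $\beta\in[\beta_0,\beta_0+1]$, let $Z(\beta)$ be the number of all pairs $(\iota,\tilde\iota)$ of admissible indices, partners or not, that satisfy \eqref{close} and $|z_\iota-\tilde z_{\tilde\iota}|>\vartheta$.

At most $C\beta_0$ pairs are counted somewhere in this interval. Indeed, there are $\OO(\beta_0)$ possible indices~$\iota$. For each of them, $\Lambda_\iota$ varies by $\OO(1)$ over the interval. For given $(\tilde\sigma,\tilde q)$, \eqref{close} then fixes $\tilde c_{\tilde\iota}$ up to $\OO(\beta_0^{-1})$, and \eqref{c.iota} fixes $\tilde l$ up to~$\OO(1)$.

Consider one such pair. At a value of~$\beta$ where it is counted, the first coordinates of $z_\iota$ and~$\tilde z_{\tilde\iota}$ differ by $\OO(\beta_0^{-1})$. For large~$\beta_0$, the second coordinates therefore differ by at least $3\vartheta/4$. By~\eqref{slope}, the derivative of $\Lambda_\iota-\tilde\Lambda_{\tilde\iota}$ has constant sign and modulus at least $\vartheta/2$ on the whole subinterval of $[\beta_0,\beta_0+1]$ where both indices are admissible. So the pair satisfies~\eqref{close} on a set of length at most $4r(\beta_0)/\vartheta$. It follows that
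\[
  \int_{\beta_0}^{\beta_0+1}Z(\beta)\,\dd\beta\le C\vartheta^{-1}\beta_0\,r(\beta_0)=o(\beta_0).
\]
We can thus choose $\beta\in[\beta_0,\beta_0+1]$ so that $Z(\beta)=o(\beta)$ as $\beta_0\to\infty$.

\smallskip\noindent
\emph{Passage to the limit.}
For large~$\beta$, at most $(W(1)+1)\beta$ indices have $\chi(z_\iota)\ne0$. Comparing each with its partner, we find
\[
  \sum_\iota\chi(z_\iota)\le\sum_{\tilde\iota}\chi(\tilde z_{\tilde\iota})
  +\vartheta\,\mathrm{Lip}(\chi)\,(W(1)+1)\,\beta+2\vartheta\beta+Z(\beta).
\]
Divide by~$\beta$ and let $\beta_0\to\infty$. By~\eqref{Riemann} and the choice of $\delta$ and~$Q$,
\[
  \int\chi\,\dd\nu\le\int\chi\,\dd\tilde\nu+\vartheta\,\big(\mathrm{Lip}(\chi)\,(W(1)+1)+3\big).
\]
Since $\vartheta$ is arbitrary and the two surfaces play symmetric roles, $\nu=\tilde\nu$ on $(0,1)\times\R$. Finally, $\|\nu_1-\tilde\nu_1\|<\infty$ by~\eqref{FT.prop}, so Lemma~\ref{Lem.sep} isolates the lowest Landau level.

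\begin{proposition}\label{Prop.nu}
Under \eqref{Ass.K} and~\eqref{Ass.iso}, $\nu_1=\tilde\nu_1$ for every $e\in S^2$.
\end{proposition}

\subsection{The fluxes through opposite caps}

Test the equality $\nu_1=\tilde\nu_1$ against products of continuous functions of the two coordinates. As the integrands in~\eqref{nu} are continuous, we obtain, for every $c\in(0,1)$, the equality of measures on the line
\begin{equation}\label{atoms}
  \sum_{\sigma=\pm}T_\sigma(c)\,\delta_{F_\sigma(c)/T_\sigma(c)}
  =\sum_{\sigma=\pm}\tilde T_\sigma(c)\,\delta_{\tilde F_\sigma(c)/\tilde T_\sigma(c)},
\end{equation}
where $\delta_x$ is the Dirac mass at~$x$. The first moments give $F_++F_-=\tilde F_++\tilde F_-$. Consider
\[
  \Theta:=\frac{F_+-F_-}{F_++F_-},
  \qquad\text{for which}\qquad
  \Theta'=\frac{2\,(F_+T_--F_-T_+)}{(F_++F_-)^2}.
\]
If the measure~\eqref{atoms} has a single atom, then $\Theta'(c)=\tilde\Theta'(c)=0$. If it has two atoms, it determines the two pairs $(F_\sigma(c),T_\sigma(c))$ up to their order, and the product $\Theta\Theta'$ does not depend on the order. In either case $(\Theta^2)'=(\tilde\Theta^2)'$ at~$c$. By~\eqref{FT.prop}, $\Theta(0)=\tilde\Theta(0)=0$. Hence $\Theta^2=\tilde\Theta^2$, and so $|F_+-F_-|=|\tilde F_+-\tilde F_-|$. Using \eqref{FT.prop} once more, we can state this as follows.

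\begin{proposition}\label{Prop.abs}
Under \eqref{Ass.K} and~\eqref{Ass.iso},
\[
  |\Phi(\rho-\rho^\vee)|=|\Phi(\tilde\rho-\tilde\rho^\vee)|
  \qquad\text{on}\qquad S^2\times(0,1).
\]
\end{proposition}

\section{Retrieval of the sign}\label{Sec.sign}

It remains to remove the absolute values. This would be immediate for real-analytic functions, as in sign retrieval for the Helmholtz equation~\cite{JP}. Circular means of smooth functions, however, may vanish on open sets, so the sign could a priori vary from one region to another. We exclude this by means of the hyperbolic equation~\eqref{Darboux}.

Let $f,g\in C^\infty(S^2)$ be real and odd, with $\Phi f\cdot\Phi g=0$ on $S^2\times(0,1)$. Suppose that $f$ is not identically zero. We shall show that $g=0$.

\smallskip\noindent
\emph{Disjointness.}
By~\eqref{Phi}, $\partial_c\Phi f=-c\,Mf$. Thus $\Phi f$ is non-zero on a dense subset of the open set $\{Mf\ne0\}$. On this open set $\Phi g$ vanishes, and hence so does~$Mg$. By continuity,
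\begin{equation}\label{flat}
  Mg\text{ vanishes with all its derivatives on }\supp Mf ,
\end{equation}
the support being taken in $S^2\times(0,1)$. Letting $c\to1$ in $Mf\cdot Mg=0$, we also see that $g=0$ on $\supp f$.

\smallskip\noindent
\emph{The front of~$Mf$.}
Put
\[
  p(e):=\max\{\xi\cdot e\mid\xi\in\supp f\}.
\]
This function is continuous, and $p(e)<1$ exactly when $e\notin\supp f$. It is positive, because $\supp f$ is centrally symmetric and is not contained in a great circle. Clearly $Mf(e,c)=0$ for $c>p(e)$. We claim that
\begin{equation}\label{front}
  (e,p(e))\in\supp Mf\qquad\text{whenever}\qquad p(e)<1 .
\end{equation}
This follows from a classical moment argument, cf.~\cite[Chap.~VI, \S17]{CH}. If \eqref{front} fails at~$e$, there is $\delta\in(0,p(e)/2)$ such that $Mf(e',c)=0$ for all $e'$ near~$e$ and all $c>p(e)-2\delta$. Let $\chi\in C^\infty(\R)$ vanish on $(-\infty,p(e)-\delta]$. For all $y\in\R^3$ near~$e$,
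\[
  \int_{S^2}\chi(y\cdot\xi)\,f(\xi)\,\dd\xi=\int_0^1\chi(|y|c)\,Mf(y/|y|,c)\,\dd c=0 .
\]
Replace $\chi$ by its $k$-th primitive vanishing on the same half-line, and differentiate $k$ times with respect to~$y$ at $y=e$. We find that $\chi(e\cdot\xi)f(\xi)$ is orthogonal to all monomials of degree~$k$ in~$\xi$. As $k\ge0$ and~$\chi$ are arbitrary, $f$ vanishes on the open cap $\{\xi\cdot e>p(e)-\delta\}$. This cap meets $\supp f$, which is a contradiction.

\smallskip\noindent
\emph{Cutting $Mg$ along the front.}
On $S^2\times(0,1)$, define
\[
  u(e,c):=
  \begin{cases}
    Mg(e,c)&\text{if } c>p(e),\\
    0&\text{if } c\le p(e).
  \end{cases}
\]
By \eqref{flat} and~\eqref{front}, $Mg$ vanishes to infinite order on the graph $\{c=p(e)\}$. Hence $u$ is smooth, and its derivatives are obtained by cutting those of~$Mg$ in the same way. In particular, $u$ solves~\eqref{Darboux}.

For a spherical harmonic~$Y$ of degree~$k$, the function $u_Y(c):=\int u(e,c)Y(e)\,\dd e$ then solves the Legendre equation
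\[
  \big((1-c^2)u_Y'\big)'+k(k+1)\,u_Y=0\qquad\text{on }(0,1).
\]
It vanishes for $c<\min p$, and therefore identically. Thus $u=0$. Letting $c\to1$, we get $g(e)=0$ for all $e\notin\supp f$. Since $g$ also vanishes on $\supp f$, we have established:

\begin{proposition}\label{Prop.sign}
Let $f,g\in C^\infty(S^2)$ be real and odd. If $\Phi f\cdot\Phi g=0$ on $S^2\times(0,1)$, then $f=0$ or $g=0$.
\end{proposition}

\section{Determination of the surface}\label{Sec.main}

Assume \eqref{Ass.K} and~\eqref{Ass.iso}, and put
\[
  f:=(\rho-\rho^\vee)-(\tilde\rho-\tilde\rho^\vee),
  \qquad
  g:=(\rho-\rho^\vee)+(\tilde\rho-\tilde\rho^\vee).
\]
Proposition~\ref{Prop.abs} says that $\Phi f\cdot\Phi g=0$. By Proposition~\ref{Prop.sign}, the odd parts of $\rho$ and~$\tilde\rho$ are equal or opposite. Their even parts agree by Proposition~\ref{Prop.convex}. Hence $\tilde\rho=\rho$ or $\tilde\rho=\rho^\vee$, and Minkowski's theorem gives our principal result.

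\begin{theorem}\label{Thm.main}
Let $\Sigma$ be an ovaloid and $\tilde\Sigma$ any closed surface, carrying arbitrary smooth real potentials $V$ and~$\tilde V$. If their eigenvalues in strong homogeneous fields agree asymptotically in the sense of~\eqref{Ass.iso}, then $\tilde\Sigma$ is a translate of $\Sigma$ or of~$-\Sigma$.
\end{theorem}

If the eigenvalues are known exactly, strong fields are not needed. Suppose that $h(B)$ and $\tilde h(B)$ are isospectral for all~$B$ near some~$B_0$, and let $B_1\in\R^3$ be arbitrary. Along the line $B_0+s(B_1-B_0)$, both operators form self-adjoint holomorphic families of type~(B) with compact resolvent. The eigenvalues of each, repeated according to multiplicity, can therefore be labelled as real-analytic functions of $s\in\R$ \cite[Thm.~VII.3.9 and Rem.~VII.4.22]{Kato}.

Only at countably many~$s$ do two non-identical functions from these two lists take the same value. Choose a small~$s$ outside this countable set. The equality of the spectra at this~$s$ shows that the two lists consist of the same functions with the same multiplicities. Hence the spectra agree at~$B_1$, and \eqref{Ass.iso} holds with $\omega_e=0$.

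Conversely, a translation changes $\alpha_B$ by an exact form, and the point reflection $y\mapsto-y$ preserves it. Both preserve the metric and the geometric potential. This proves the precise version of~\eqref{main.intro}.

\begin{theorem}\label{Thm.main.bis}
Let $\Sigma$ be an ovaloid, $\tilde\Sigma$ any closed surface and $\mathcal U\subset\R^3$ a non-empty open set. The operators $h_\mathrm{eff}^\Sigma(B)$ and $h_\mathrm{eff}^{\tilde\Sigma}(B)$ are isospectral for all $B\in\mathcal U$ if and only if $\tilde\Sigma$ is a translate of $\Sigma$ or of~$-\Sigma$. The same is true for the magnetic Laplace--Beltrami operators.
\end{theorem}

\section{Physical consequences}\label{Sec.phys}

\subsection{Layers in space}

Let both surfaces be embedded, and denote by $\lambda_j(\Omega_\eps,B)$ the eigenvalues of $(-i\nabla+\frac12B\times y)^2$ in~$\Omega_\eps$ with Dirichlet boundary conditions. The norm-resolvent convergence of \cite[Thm.~7.1]{KRT} implies that, for fixed $j$ and~$B$, the difference $\lambda_j(\Omega_\eps,B)-(\pi/2\eps)^2$ tends to the $j$-th eigenvalue of $h_\mathrm{eff}^\Sigma(B)$ as $\eps\to0$. Theorem~\ref{Thm.main.bis} thus applies to the layers themselves.

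\begin{corollary}
Let $\Sigma$ be an ovaloid and $\tilde\Sigma$ an embedded closed surface. Suppose that, for every~$B$ in a non-empty open set, the layers $\Omega_\eps$ and~$\tilde\Omega_\eps$ are isospectral along a sequence $\eps\to0$. Then $\tilde\Sigma$ is a translate of $\Sigma$ or of~$-\Sigma$.
\end{corollary}

\subsection{Strips in the plane}

For a simple closed plane curve with curvature~$\kappa$ that encloses the area~$\mathcal A$, the field is a number~$B$. The effective Hamiltonian of~\cite{KRT} is then gauge equivalent to $-\partial_s^2-\kappa^2/4$ with the quasi-periodic boundary condition of phase~$B\mathcal A$. By Floquet theory \cite[Chap.~2]{Eastham}, its eigenvalues, with multiplicities, are the zeros of $\tr\mathsf M(\lambda)-2\cos(B\mathcal A)$, where $\mathsf M(\lambda)$ is the monodromy matrix. We produce two curves with the same area and the same trace, using one of the trace identities in $\mathrm{SL}_2$ studied by Horowitz~\cite{Horowitz}.

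Let $\phi\ge0$ be a smooth, $C^2$-small function supported in $(0,\pi/6)$. Assume that it has a unique maximum point and is not symmetric about it. Consider the curves given in polar coordinates by
\[
  r(\theta)=1+\sum_{k\in\mathcal I}\phi(\theta-k\pi/3),
  \qquad
  \mathcal I=\{0,1,3\}\quad\text{or}\quad\mathcal I=\{0,1,4\}.
\]
Both have positive curvature, and they enclose the same area. Each consists of three circular arcs and three copies of one perturbed arc. Let $\mathsf Y$ and~$\mathsf X$ be the respective transfer matrices. The two monodromy matrices are $\mathsf Y^2\mathsf X\mathsf Y\mathsf X^2$ and $\mathsf Y\mathsf X\mathsf Y^2\mathsf X^2$. Since $\mathsf Y^2=(\tr\mathsf Y)\mathsf Y-1$, both have the trace
\[
  \tr\mathsf Y\,\tr(\mathsf Y\mathsf X\mathsf Y\mathsf X^2)-\tr(\mathsf Y\mathsf X^3).
\]

More than half of each curve lies on the unit circle, so a congruence between them would preserve that circle. It cannot be a reflection, because $\phi$ is not symmetric. It cannot be a rotation either, because the cyclic sequences of gaps between the bumps are $(1,2,3)$ and $(1,3,2)$. We have shown:

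\begin{proposition}\label{Prop.plane}
There exist two non-congruent smooth simple closed plane curves of positive curvature whose effective Hamiltonians are isospectral in every homogeneous magnetic field.
\end{proposition}

\begin{remark}[On the scope of the results]
Our proof uses two features of ovaloids in~$\R^3$: the drift follows closed curves, and there are exactly two such curves for each energy and each Landau level. We do not know whether \eqref{main.intro} extends to convex hypersurfaces of higher dimension, to all embedded surfaces, or to layers of one fixed width.
\end{remark}

\end{document}
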